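# Minimal seesaw textures for any Abelian symmetry and any number of right-handed neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abelian flavour symmetries make the type-I seesaw predictive by forbidding couplings. The models with the fewest couplings compatible with three massive neutrinos and CP violation have been classified for one $U(1)$, three right-handed neutrinos, two Higgs doublets and one scalar singlet. We remove all four restrictions. With $n$ right-handed neutrinos at least $n+7$ couplings are needed, and the models that reach this minimum, for all $n$ together, give exactly 69 low-energy textures. We confront them analytically with current oscillation data. If the neutrino masses sum to $\Sigma\le0.098$ eV, exactly six are viable. Two of these have no zero entries and obey a sum rule cubic in the masses. Every viable minimal model has $\Sigma>0.0617$ eV. Six of the 69 textures require a fourth right-handed neutrino, and one of them reproduces the best fit for inverted ordering.

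## 1 Introduction

Vanishing entries in the neutrino mass matrix [1], in its inverse [2], or in both [3,4] have long been used to relate lepton masses and mixings (see [5] for a recent update). Any pattern of zeros in the fermion mass matrices can be enforced by an Abelian symmetry, given enough scalars [6]. In the seesaw mechanism, however, the symmetry acts on the high-energy matrices, and its low-energy consequences need not be zeros.

Björkeroth, Di Luzio, Mescia and Nardi [7] studied such covert symmetries for a single $U(1)$, three right-handed (RH) neutrinos, two Higgs doublets and one singlet. They found that CP violation requires ten couplings. Their analysis left two viable ten-coupling textures, one with two zeros and one with none. Earlier, Lavoura [8] had enumerated the corresponding patterns for three RH neutrinos and diagonal charged leptons (CL). Non-diagonal CL have been combined with zeros of the effective neutrino matrix in [9,10], and with vanishing cofactors in [11]. These works do not determine what else a larger seesaw sector can produce with the same predictive power.

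In this paper we settle this question for any Abelian group, any scalar sector and any number $n$ of RH neutrinos. We call a texture *viable* if it contains a point within the $3\sigma$ ranges of NuFIT 7.0 [12] (variant ATM-IC23). We prove the following.

1. CP violation requires at least $n+7$ couplings. The *minimal* models, which have $n+7$, give exactly the 69 textures of Table 1.
2. For $\Sigma\le0.098$ eV exactly six of them are viable. For normal ordering and $\Sigma\le0.12$ eV exactly eight are.
3. With no cosmological input, every viable minimal model has $\Sigma>0.0617$ eV. For normal ordering it has $m_1>3$ meV.

The six survivors belong to families examined numerically in [1,3,4,7,11]. What is new is the proof that no other minimal model survives, for any $n$. We have also not found the structure called T7 below in the literature. In addition, we solve the no-zero texture of [7] in closed form, and show that its $\mu\leftrightarrow\tau$ image, reported there as excluded, is viable.

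Section 2 fixes the framework, Section 3 contains the classification, and Section 4 the comparison with data. We conclude in Section 5. Charge assignments and the longer estimates are collected in two Appendices.

## 2 General considerations

In terms of left-handed fields, the mass terms and the light neutrino matrix are

$$-\mathcal L=e^c m_e\,e+N m_D\,\nu+\tfrac12 N M_N N+\text{h.c.},\qquad \tilde m=-m_D^TM_N^{-1}m_D ,\tag{2.1}$$

with $M_N$ of size $n\times n$. An Abelian symmetry and its scalars only decide which entries vanish. By [6] we may therefore study arbitrary patterns of zeros. A *coupling* is a non-zero entry of $m_e$, of $m_D$, or of the upper triangle of $M_N$ including its diagonal. We work at tree level, as in [7].

In the flavour basis the neutrino matrix is $m=L^T\tilde mL=U^*\,\mathrm{diag}(m_1,m_2,m_3)\,U^\dagger$. Here $L$ diagonalises $m_e^\dagger m_e$, and $U$ is the lepton mixing matrix. We also define

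$$W=(m^{-1})^*=U^*\,\mathrm{diag}(1/m_1,1/m_2,1/m_3)\,U^\dagger ,\tag{2.2}$$

and let $X$ stand for either $m$ or $W$. We write $\Delta_{ab}=m_a^2-m_b^2$, and NO and IO for normal and inverted ordering.

## 3 Minimal seesaw models

We impose three requirements.

1. The matrices $m_e$, $M_N$ and $\tilde m$ are non-singular, and neither the CL nor the light neutrinos have degenerate masses.
2. The Jarlskog invariant $J$ is non-zero.
3. Every $N$ is linked to a lepton doublet by a chain of couplings. Other singlets play no role and are not counted.

Draw a vertex for each doublet and each singlet, and an edge for each coupling. A diagonal entry of $M_N$ is a loop. Let $m_e$ contribute $p_e$ edges, and let the *neutrino graph* formed by $m_D$ and $M_N$ have $p_\nu$ edges.

Suppose a component of the neutrino graph is bipartite. Its block of $\tilde m$ then satisfies $S\tilde mS=-\tilde m$, with $S$ a diagonal matrix of signs. A non-singular block of this kind has even size and zero diagonal, so it gives two equal masses. Hence each component contains an odd cycle, possibly a loop, and $p_\nu\ge n+3$.

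Since $J\ne0$, the full graph is connected. It has $n+6$ vertices. With only $n+6$ edges it would have a single cycle, of odd length, and all phases could be removed by field redefinitions. Therefore $p_e+p_\nu\ge n+7$. As $p_e\ge3$, a minimal model has

$$(p_e,p_\nu)=(3,\,n+4)\quad\text{or}\quad(4,\,n+3).\tag{3.1}$$

In the first case the CL are diagonal. In the second, $L$ is a $U(2)$ rotation that leaves one doublet unmixed. In neither case can $\tilde m$ be block diagonal, because an unmixed row of $U$ would then contain a zero.

### 3.1 Reduction of the neutrino mass structures

Let $Q(\nu,N)$ be the quadratic form of the neutrino graph. Call the three $\nu_i$ *terminals* and the other vertices *internal*. Any such graph defines the subspace

$$\Lambda=\{(\nu,p):\ p=\partial_\nu Q,\ \ \partial_NQ=0\ \text{ for some }N\}.\tag{3.2}$$

For the seesaw, $\Lambda$ is given by $p=\tilde m\nu$. A *pivot* at terminal $i$ is the exchange $(\nu_i,p_i)\to(p_i,-\nu_i)$. This is the principal pivot transform of linear algebra [13]. Up to pivots and rescalings $(\nu_i,p_i)\to(a\nu_i,p_i/a)$, the following steps preserve $\Lambda$.

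**(i)** An internal vertex with a loop and at most one other edge is integrated out. This leaves at most a loop on its neighbour.

**(ii)** A terminal whose only edge is $a\,\nu_iN$ is removed, and $N$ becomes the terminal. The new coordinates are $(p_i/a,-a\nu_i)$.

**(iii)** Let an internal vertex without a loop enter only through $N(az+bz')$, with $a\neq0$. A shift of $N$ replaces $z$ by $-bz'/a$ in all other terms. The other edges of $z$ thus move to $z'$, or disappear if $b=0$. If $z$ is a terminal, we apply (ii). If $z$ is internal, its equation sets $N=0$, and we delete both vertices.

Components without terminals are dropped. Each step lowers the number of internal vertices, so the process ends.

Let $\chi$ be the number of independent cycles after the three terminals are merged into one vertex. Initially $\chi=p_\nu-n$. The steps only delete edges, contract edges, or move edges between vertices that remain linked, so $\chi$ never increases.

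The reduced graph has the following properties.

- Every internal vertex meets at least three edges.
- A terminal of degree one is attached to another terminal.
- The graph is connected, since $\tilde m$ is not block diagonal.
- It is not bipartite, since invariance of $\Lambda$ under some map $(\nu,p)\to(S\nu,-Sp)$ survives pivots.

Counting loops twice in the degree, we have

$$\sum_{\rm vertices}(\deg-2)=2\chi-6 .\tag{3.3}$$

**Graphs with $\chi\le3$.** No internal vertex is left. This is immediate from (3.3) if no terminal has degree one. Otherwise (3.3) allows at most one internal vertex, of degree three. It would have to be adjacent to all three terminals, including one of degree one, which is impossible.

The graph is therefore a triangle or a path with one loop. Then $\Lambda$ is $p=K\nu$, with $K$ one of

$$F=\begin{pmatrix}0&a&0\\a&0&b\\0&b&c\end{pmatrix},\qquad Z=\begin{pmatrix}0&a&c\\a&0&b\\c&b&0\end{pmatrix},\qquad \begin{pmatrix}0&a&0\\a&c&b\\0&b&0\end{pmatrix}.\tag{3.4}$$

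The first two are the Fritzsch [14] and Zee [15] forms.

**Graphs with $\chi=4$.** Suppose first that a terminal has degree one. Then a coordinate of one terminal is proportional to a coordinate of another. Since $\tilde m$ is non-singular, this must read $p_k\propto\nu_j$ in the original variables. Thus, with $i,j,k$ distinct here and below,

$$\tilde m_{kk}=\tilde m_{ki}=0 .\tag{3.5}$$

Otherwise all terms in (3.3) are non-negative and add up to two. Omitting coefficients, four cases remain.

- *No internal vertex.* Then $K$ has two zeros, either $K_{11}=K_{22}=0$ or $K_{11}=K_{23}=0$.
- *One internal vertex with a loop.* Connectedness forces $Q=N^2+N\nu_1+N\nu_2+\nu_1\nu_3+\nu_2\nu_3$. Hence $K_{33}=0$ and $K_{11}K_{22}=K_{12}^2$.
- *One internal vertex without a loop.* After rescaling, $Q=N(\nu_1+\nu_2+\nu_3)+Q'$, where $Q'$ has two monomials which together involve all three terminals. If $Q'=\nu_1\nu_2+\nu_1\nu_3$, we eliminate $\nu_3$ from $Q'$ by shifting $N$ and apply (ii). This gives $K_{22}=K_{33}=0$. If $Q'=\nu_1^2+\nu_2\nu_3$, we do the same with $\nu_1$ and find $K_{11}=0$ and $K_{22}K_{13}^2=K_{33}K_{12}^2$.
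- *Two internal vertices.* Both have degree three, and they are adjacent because the graph is not bipartite. Then $Q=NN'+N(\nu_1+\nu_2)+N'(\nu_1+\nu_3)+\nu_2\nu_3$, and $K_{22}=K_{33}=0$.

### 3.2 Textures and exact constraints

It remains to undo the pivots. Choose a basis of $\Lambda$. For $I\subset\{1,2,3\}$, let $D_I$ be the determinant whose $i$-th row lists $p_i$ if $i\in I$ and $\nu_i$ otherwise. For $p=K\nu$ these are the principal minors of $K$, with $D_\emptyset=1$.

A pivot at $i$ replaces $(D_I,D_{I\cup i})$ by $(D_{I\cup i},-D_I)$ for each $I$ not containing $i$. Up to a common sign it therefore permutes the four products

$$P_0=D_\emptyset D_{123},\qquad P_i=D_iD_{jk},\tag{3.6}$$

which are unaffected by rescalings. Pivoting on a set $I$ gives a non-singular $\tilde m$ only if $D_I$ and its complementary minor are both non-zero.

For the third matrix in (3.4) there is no such $I$. For $Z$, the set $I$ must be empty or full. For $F$ the vanishing minors are $D_1,D_2,D_{13}$, so $I=\{1,2\}$ and $I=\{3\}$ are allowed as well. The former gives $D_1=D_2=D_{23}=0$, which is again a Fritzsch matrix, and the latter gives its inverse. So for $\chi\le3$, either $\tilde m$ or $\tilde m^{-1}$ has the form $F$ or $Z$.

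**Diagonal charged leptons.** Equation (3.5) is structure T1 of Table 1. Two vanishing principal minors of the kinds found above remain, after pivoting, either two diagonal zeros of one matrix $X$ (T2) or a complementary pair (T4). The forms $F$ and $Z$ are contained in T2.

In the two remaining cases $K_{11}=0$, and either $P_0=P_2+P_3$ (for $K_{23}=0$) or $P_2=P_3$. After pivoting, some $X_{kk}$ vanishes. Among the three other products, either one is the sum of the other two, or two are equal. If $X_{ki}X_{kj}=0$ we are back at T1. Otherwise

$$(P_0,P_i,P_j)\propto(u_i+u_j-2u_0,\ u_i,\ u_j),\qquad u_0=X_{ij},\quad u_i=\frac{X_{ii}X_{kj}}{X_{ki}},\quad u_j=\frac{X_{jj}X_{ki}}{X_{kj}} .\tag{3.7}$$

Up to $i\leftrightarrow j$, the sum relations give $u_0=0$ (T3) or $u_i=u_0$ (T5). The equalities give $u_i=2u_0$ (T6) or $u_i=u_j$ (T7).

**Mixed charged leptons.** Now $\chi\le3$. The matrix $F$ or $Z$ can be made real, with eigenvalues $\lambda_a=\pm m_a$ or $\pm1/m_a$. If $k$ is the unmixed flavour, the weights $w_a=|U_{ka}|^2$ are the squared components of the eigenvectors at the unmixed position. This observation is used in [10], and Fritzsch diagonalisation is applied to inverse masses in [16].

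At the second position of $F$ we have $F_{22}=(F^{-1})_{22}=0$, which is T4. At the first position, $F_{11}=(F^3)_{11}=0$ gives $\sum w_a\lambda_a=\sum w_a\lambda_a^3=0$. At the third, $w_a$ is the residue of $[(\lambda-F)^{-1}]_{33}$ at $\lambda_a$, evaluated with $F_{12}^2=-\det F/\mathrm{tr}F$. For $Z$, the trace and the diagonal entry vanish. We obtain

$$\text{T8:}\quad w_a\lambda_a\propto\lambda_b^2-\lambda_c^2\quad(a,b,c\ \text{cyclic}),\tag{3.8}$$

$$\text{T9:}\quad w_a=\frac{\lambda_a}{\lambda_1+\lambda_2+\lambda_3}\prod_{b\ne a}\frac{\lambda_a+\lambda_b}{\lambda_a-\lambda_b},\tag{3.9}$$

$$\text{T10:}\quad \sum_a\lambda_a=\sum_aw_a\lambda_a=0 .\tag{3.10}$$

By (3.8), the eigenvalue of $F$ with intermediate modulus has the opposite sign to the other two. The Majorana phases follow from $U_{ka}^2\propto w_a\,\mathrm{sign}\lambda_a$. The other two rows of $U$ are restricted only by unitarity.

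| Structure | Conditions | Textures | Earlier work |
|---|---|---|---|
| T1 | $X_{kk}=X_{ki}=0$ | 6 | [1]; **E** in [7] |
| T2 | $X_{kk}=X_{ii}=0$ | 6 | [1,2] |
| T3 | $X_{kk}=X_{ij}=0$ | 6 | [1,2] |
| T4 | $m_{kk}=W_{kk}=0$ | 3 | [3]; type **1** in [7] |
| T5 | $X_{kk}=0,\ \ X_{ii}X_{kj}=X_{ki}X_{ij}$ | 12 | [3,4] |
| T6 | $X_{kk}=0,\ \ X_{ii}X_{kj}=2X_{ki}X_{ij}$ | 12 | [8] |
| T7 | $X_{kk}=0,\ \ X_{ii}X_{kj}^2=X_{jj}X_{ki}^2$ | 6 | |
| T8 | eq. (3.8) | 6 | [10,11]; type **0** in [7] for $X=W$ |
| T9 | eq. (3.9) | 6 | [10,11] |
| T10 | eq. (3.10) | 6 | [10,11] |

*Table 1. The 69 minimal textures, obtained by choosing $X=m$ or $W$ and the flavours $i,j,k$. For T1 the two choices of $X$ give the same six textures. We specify $X$ and $k$ by labels such as T8$[W,\mu]$.*

Conversely, every entry of Table 1 occurs. For T1–T3 and T8–T10, start from the graph of $X$, $F$ or $Z$ itself. For the others, integrating out the internal fields shows that $X$ is generated by

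$$\begin{aligned}
\text{T4:}&\quad N^2+N(\nu_i+\nu_j)+\nu_k\nu_i+\nu_k\nu_j,\\
\text{T5:}&\quad N(\nu_i+\nu_j+N')+N'^2+N'\nu_k+\nu_j^2,\\
\text{T6:}&\quad N(\nu_i+\nu_j+N')+N'(\nu_i+\nu_k)+\nu_j^2,\\
\text{T7:}&\quad N(\nu_i+\nu_j+N')+N'^2+N'\nu_k+\nu_i\nu_j,
\end{aligned}\tag{3.11}$$

with a free coefficient for each monomial.

To obtain $X=m$, replace each edge between terminals by a chain through two singlets. Likewise, replace each loop at a terminal by an edge to a singlet carrying a loop. To obtain $X=W$, regard the terminals as singlets and attach one doublet to each. Neither operation changes $\chi$, so the models have $n+7$ couplings.

Generic members also violate CP. For T1 this is shown by Table 2 below, and for T8–T10 it follows from the free $U(2)$ rotation. For T2–T7, take $u_0,u_i,u_j$ small. The invariant $\mathrm{Im}(H_{ki}H_{ij}H_{jk})$ of $H=XX^\dagger$ is then, at leading order,
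$$|X_{ki}|^4\,\mathrm{Im}(u_i^*u_0)+|X_{ki}X_{kj}|^2\,\mathrm{Im}(u_i^*u_j)+|X_{kj}|^4\,\mathrm{Im}(u_0^*u_j),$$
which does not vanish identically. This proves statement 1.

T7 does not appear in the enumeration for $n=3$ in [8]. A model with $n=4$ is given in Appendix A.

## 4 Confronting the textures with data

The IO ranges of [12] give $\Sigma>98.4$ meV, so statement 2 concerns NO only. For all exclusions we leave $\delta$ free and use

$$\begin{gathered}0.287\le s_{12}^2\le0.322,\qquad0.0206\le s_{13}^2\le0.024,\qquad0.419\le s_{23}^2\le0.581,\\ 72\le\Delta_{21}/\text{meV}^2\le77,\qquad2465\le\Delta_{31}/\text{meV}^2\le2565 .\end{gathered}\tag{4.1}$$

These intervals contain the $3\sigma$ ranges. They are invariant under the *mirror* map $\theta_{23}\to90^\circ-\theta_{23}$, $\delta\to180^\circ-\delta$. This map combines $\mu\leftrightarrow\tau$ with complex conjugation, so we need only treat one texture of each mirror pair.

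Put $t=\tan\theta_{23}$, $\sigma=s_{13}$, $r=\Delta_{21}/\Delta_{31}$ and $\rho=m_2/m_3$. Then

$$\begin{gathered}0.849\le t\le1.178,\qquad0.1435\le\sigma\le0.155,\qquad t\sigma\le0.1825,\\ 0.028\le r\le0.03124,\qquad|\cot2\theta_{23}|\le0.1642,\qquad2\cot2\theta_{12}\le0.942 .\end{gathered}\tag{4.2}$$

Since $m_3^2=\Delta_{32}/(1-\rho^2)$, the mass sum increases with $\rho$, and

$$\Sigma\le98\text{ meV}\ \Rightarrow\ \rho<0.425,\qquad\Sigma\le120\text{ meV}\ \Rightarrow\ \rho<0.545 .\tag{4.3}$$

### 4.1 Analytical expressions for the observables

Normalise $X$ so that its singular values are $x_a=m_a/m_3$ or $m_3/m_a$. In the standard parametrisation of $U$, and up to rephasings,

$$X=O\begin{pmatrix}\alpha&\beta&0\\\beta&\gamma&0\\0&0&1\end{pmatrix}O^T,\qquad O=R_{23}R_{13},\tag{4.4}$$

with real rotations. The $2\times2$ block has singular values $x_1,x_2$ and satisfies

$$\begin{gathered}|\gamma|^2-|\alpha|^2=(x_2^2-x_1^2)\cos2\theta_{12},\qquad|\alpha|^2+|\gamma|^2+2|\beta|^2=x_1^2+x_2^2,\\ \alpha\beta^*+\beta\gamma^*=\tfrac12(x_2^2-x_1^2)\sin2\theta_{12}\,e^{-i\delta}.\end{gathered}\tag{4.5}$$

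With $A=\sigma(1-\alpha)$, $B=1-\sigma A$ and $C=A\gamma+\sigma\beta^2$, the entries are

$$\begin{aligned}
X_{ee}&=\sigma^2+c_{13}^2\alpha,&X_{\mu\mu}&=c_{23}^2(\gamma-2t\sigma\beta+t^2B),\\
X_{e\mu}&=c_{13}c_{23}(\beta+tA),&X_{\tau\tau}&=c_{23}^2(t^2\gamma+2t\sigma\beta+B),\\
X_{e\tau}&=c_{13}c_{23}(A-t\beta),&X_{\mu\tau}&=c_{23}^2\left[t(B-\gamma)-(1-t^2)\sigma\beta\right].
\end{aligned}\tag{4.6}$$

Multiplying out gives

$$X_{e\mu}X_{\tau\tau}-X_{e\tau}X_{\mu\tau}=c_{13}c_{23}(\beta+tC),\qquad X_{e\tau}X_{\mu\mu}-X_{e\mu}X_{\mu\tau}=c_{13}c_{23}(C-t\beta).\tag{4.7}$$

In particular, the second condition of T7 with $k=e$ reads

$$\beta(A+C)+\cot2\theta_{23}\,(\beta^2-AC)=0 .\tag{4.8}$$

### 4.2 Analysis of the textures

**Structures T8–T10.** No bound on $\Sigma$ is needed here. By (4.1), the electron row has $w_1>0.66$ and $0.065<w_3/w_2<0.086$. The other two rows have

$$w_1<w_2,\qquad0.408<w_3<0.570 ,\tag{4.9}$$

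where the first inequality follows from $\sqrt{w_1/w_2}\le(\tan\theta_{12}+0.1825)/(1-0.1825\tan\theta_{12})<1$. We now go through the six cases.

- T8$[m]$ gives $w_3/w_2=\rho r<0.032$, which fits no row.
- T9$[m]$ gives $w_3\ge(1-r)\left(\frac{m_3+m_1}{m_3+m_2}\right)^2\ge(1-r)(1-\sqrt r)^2>0.65$, which fits no row.
- T9$[W]$ gives $w_2<w_1$, excluding $k=\mu,\tau$. It also gives $w_3/w_2>\rho>\sqrt r>0.16$, excluding $k=e$.
- T10$[m]$ has $m_3=m_1+m_2$, so $w_3$ lies between $w_1$ and $w_2$. This excludes $k=e$. Moreover $\rho\le(1+r)/2$ and $w_3\le\rho(1-w_3)$, so $w_3<0.35$, excluding the other rows.
- T10$[W]$ places $w_1$ between $w_2$ and $w_3$. But $w_1$ is the largest weight in the electron row and the smallest in the others.
- T8$[W]$ gives $w_1<w_2$, excluding $k=e$.

Only T8$[W,\mu]$ and T8$[W,\tau]$ remain.

**Structures T1–T7.** Let $\Sigma\le120$ meV. For $k=\mu,\tau$ we have $|m_{kk}|/m_3\ge w_3-(1-w_3)\rho>0$. Next, $W_{ee}\ne0$ because $w_1>1/2$. Finally, in the phase convention of (4.4), the Cauchy–Schwarz inequality gives

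$$\left|m_{\mu\tau}/m_3-c_{13}^2s_{23}c_{23}\right|\le\left(1-c_{13}^2/2\right)\rho\le0.512\,\rho ,\tag{4.10}$$

so $m_{\mu\tau}\ne0$.

The only possible diagonal zeros are thus $m_{ee}$, $W_{\mu\mu}$ and $W_{\tau\tau}$. This removes T4, and leaves from T1 only $m_{ee}=m_{e\mu}=0$ and its mirror. Appendix B proves three further facts.

- No other texture with $m_{ee}=0$ is viable.
- With $W_{\mu\mu}=0$, the only further candidates are the T5 texture with $m_{e\mu}=0$, and T7$[W,\mu]$.
- T7$[W,\mu]$ requires $\Sigma>98$ meV.

### 4.3 Results

For $\Sigma\le98$ meV the candidates are

$$m_{ee}=m_{e\mu}=0,\qquad W_{\mu\mu}=m_{e\mu}=0,\qquad\text{T8}[W,\mu],\tag{4.11}$$

and their three mirrors. Raising the bound to 120 meV adds T7$[W,\mu]$ and its mirror. We now solve each of them and exhibit a viable point.

For T8$[W,k]$, eq. (3.8) becomes the sum rule

$$|U_{k1}|^2:|U_{k2}|^2:|U_{k3}|^2=m_1^3\,\Delta_{32}:m_2^3\,\Delta_{31}:m_3^3\,\Delta_{21}.\tag{4.12}$$

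This is the explicit solution of the no-zero conditions treated numerically in [7]. The weight $w_3$ decreases with $m_1$. Hence $|U_{\mu3}|^2=s_{23}^2c_{13}^2$ fixes $m_1$ uniquely, and (4.1) gives $9<m_1/\text{meV}<14$. The phase then follows from

$$\cos\delta=\frac{|U_{\mu1}|^2-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .\tag{4.13}$$

For $m_{ee}=m_{e\mu}=0$ we have $\alpha=-\sigma^2/c_{13}^2$ and $\beta=-tA$, with $\gamma$ free.

For $W_{\mu\mu}=0$ we have $\gamma=2t\sigma\beta-t^2B$. In terms of the free parameter $b=\beta+tA$, the second condition becomes

$$\text{T5:}\ \ A=\frac{b+t\sigma b^2}{t(1+t^2)},\qquad\quad\text{T7:}\ \ \frac A\sigma=\frac{(t-\sigma b)^2/c_{13}^2-c_{23}^2b^2(1-t^2+2t\sigma b)}{t(t-2\sigma b)} .\tag{4.14}$$

We also consider T7$[W,e]$ with IO. Here $\alpha=-\sigma^2/c_{13}^2$, and (4.8) is solved in terms of a free parameter $\zeta$ by

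$$\beta=A\zeta\cot2\theta_{23},\qquad C=A\zeta\,\frac{1+\zeta\cot^22\theta_{23}}{1-\zeta}.\tag{4.15}$$

Table 2 follows by direct substitution in (4.5), (4.12) and (4.13).

| Texture | Input | $s_{12}^2$ | $s_{23}^2$ | $\delta$ | $\Delta_{21}$ | $\Delta_{3\ell}$ | $\Sigma$ |
|---|---|---|---|---|---|---|---|
| $m_{ee}=m_{e\mu}=0$ | $t=1$, $\gamma=0.105+0.03i$, $m_3=50.5$ | 0.304 | 0.500 | 200° | 74.3 | 2511 | 67.4 |
| $W_{\mu\mu}=m_{e\mu}=0$ | $t=1$, $b=-5.65+0.94i$, $m_3=50.5$ | 0.303 | 0.500 | 287° | 73.5 | 2510 | 67.4 |
| T8$[W,\mu]$ | $m_1=11$; $s_{12}^2$, $\Delta_{21}$, $\Delta_{31}$ as listed | 0.304 | 0.510 | 273° | 74.5 | 2514 | 76.3 |
| T7$[W,\mu]$ | $t=1.1125$, $b=1.8155$, $m_3=58.15$ | 0.3211 | 0.553 | 180° | 75.7 | 2475 | 119.6 |
| T7$[W,e]$, IO | $t=10/9$, $\zeta=0.01381+0.01785i$, $m_3=1.145$ | 0.305 | 0.552 | 296° | 74.4 | −2525 | 100.9 |

*Table 2. Viable points, all with $\sigma=0.15$. Masses are in meV. Here $\Delta_{3\ell}$ is $\Delta_{31}$ for NO and $\Delta_{32}$ for IO.*

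The NO ranges of [12] are:

- $s_{12}^2\in[0.2875,0.3212]$, $s_{23}^2\in[0.441,0.581]$ and $s_{13}^2\in[0.02069,0.02400]$;
- $\delta\in[117^\circ,406^\circ]$;
- $\Delta_{21}\in[72.41,76.62]$ meV$^2$ and $\Delta_{31}\in[2469,2563]$ meV$^2$.

The first four points and their mirrors lie inside these ranges, which proves statement 2. The fourth point is close to the limits on $\theta_{12}$ and $\Sigma$. It conserves CP, but it is interior to the ranges, so nearby points with $J\neq0$ are viable too. Statement 3 is proved in Appendix B.4.

The mirror of the third point has $s_{23}^2=0.490$ and $\delta=267^\circ$. It belongs to the no-zero texture labelled $[123]$ in [7], which is listed there as having no solution. The framework of [7] thus contains two viable no-zero textures rather than one.

The last point lies within $1\sigma$ of the IO best fit of [12] in all six oscillation parameters. It has $|m_{ee}|\simeq49$ meV. It also shows that the count of six fails once the bound on $\Sigma$ is raised from 0.098 to 0.101 eV.

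## 5 Concluding remarks

The minimal seesaw models form an infinite family, but they produce only 69 textures. Six of these are viable below the smallest mass sum allowed for IO. All six can be obtained with three RH neutrinos, one $U(1)$ and two Higgs doublets. In this mass range, a larger Abelian group or more fields cannot lead to any other minimal prediction. At slightly larger masses a fourth RH neutrino does matter, through T7.

The bound $\Sigma<0.12$ eV is that of Planck with baryon acoustic oscillations [17]. DESI with CMB data gives $\Sigma<0.064$ eV at 95% CL in $\Lambda$CDM, and a much weaker limit with evolving dark energy [18]. A firm limit below 0.0617 eV would exclude every minimal model at once.

Our statements hold at tree level and for three massive neutrinos. They treat the $3\sigma$ intervals as independent and assign no likelihoods. The classification covers both orderings and all masses, but we have not counted the viable textures for IO or for $\Sigma>0.12$ eV.

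## A $U(1)$ charges for the viable textures

We use the conventions of [7], with Higgs charges $\pm\mathcal X$. An entry of $m_D$ or $m_e$ is allowed when the two fermion charges differ by $\pm\mathcal X$. An entry of $M_N$ is allowed when they add up to plus or minus the charge of a scalar singlet.

| Structure | $\mathcal X$ | Singlets | $N$ | $\ell$ | $e$ |
|---|---|---|---|---|---|
| T1 | 2 | 2 | $(1,-3,5)$ | $(-5,-1,7)$ | $(-7,1,5)$ |
| T8$[W]$ | 1 | 2 | $(1,5,-3)$ | $(0,4,-2)$ | $(1,5,-1)$ |
| T5$[W]$ | 1 | 2, 6 | $(1,-5,3)$ | $(0,-4,2)$ | $(-1,-5,3)$ |

The first two lines are taken from [7]. In the third, $m_e$ is diagonal, $M_N$ has the entries 11, 23 and 33, and $m_D$ has the entries 11, 13, 22 and 33. Hence $m_{12}=W_{22}=0$. Flavour labels are set by the sizes of the CL couplings, so each line generates both members of a mirror pair.

T7$[W,k]$ is generated with $n=4$ and diagonal $m_e$ by

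$$M_N\sim\begin{pmatrix}0&\times&\times&0\\\times&0&\times&0\\\times&\times&0&0\\0&0&0&\times\end{pmatrix},\qquad m_D\sim\begin{pmatrix}\times&0&0\\0&\times&0\\0&0&\times\\\times&0&0\end{pmatrix},$$

where the first column of $m_D$ is flavour $k$. The light matrix is an inverse Zee matrix with a shifted $kk$ entry. It satisfies $m_{ii}m_{jj}=m_{ij}^2$ and $m_{ki}m_{jj}=-m_{ij}m_{kj}$. By (B.2) below, these are the T7 conditions.

## B Proofs of the exclusions and of the mass bound

Throughout we assume NO, the ranges (4.1) and $\rho<0.545$.

### B.1 Textures with $m_{ee}=0$

T2 and T3 would need $m_{\mu\mu}$, $m_{\tau\tau}$ or $m_{\mu\tau}$ to vanish, which was excluded in Section 4.2.

For the others, note that $\alpha=-\tan^2\theta_{13}$. Hence $|\alpha|\le0.0246$, $0.146\le A\le0.159$ and $0.975\le B\le0.979$. The triangle inequality $c_{12}^2m_1-s_{12}^2m_2\le|\alpha|m_3$ gives $m_1<8$ meV. Therefore $\rho<0.237$ and $0.02738\le x_2^2-x_1^2\le0.03124$. Equation (4.5) then yields

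$$|\gamma|\le0.118,\qquad0.237\ge|\beta|\ge\frac{(x_2^2-x_1^2)\sin2\theta_{12}}{2(|\alpha|+|\gamma|)}>0.086,\qquad|C|\le0.175A .\tag{B.1}$$

*T5.* By (4.7), $\beta=-tC$. Then $|\beta|<0.033$, contradicting (B.1).

*T6.* By (4.7), $\beta(1+tX_{\mu\tau})=AX_{\mu\tau}-tC$. From (4.6) and (B.1),
$$|X_{\mu\tau}|\le0.555,\qquad \mathrm{Re}(tX_{\mu\tau})\ge0.352,\qquad t|C|\le0.0222+0.044|\beta| .$$
Thus $|\beta|<0.085$, again contradicting (B.1).

*T7.* Dividing (4.8) by $A|\beta|$ gives $0.825\le0.1642\,(|\beta|/A+0.175A/|\beta|)<0.33$, which is false.

### B.2 Textures with $W_{\mu\mu}=0$

Since $m_{\tau\tau}\ne0$, we can write

$$\frac m{m_3}=\begin{pmatrix}\kappa^2g&v&\kappa g\\v&d&f\\\kappa g&f&g\end{pmatrix},\qquad m^{-1}\propto\begin{pmatrix}dg-f^2&-g\omega&vf-\kappa gd\\-g\omega&0&\kappa g\omega\\vf-\kappa gd&\kappa g\omega&\kappa^2gd-v^2\end{pmatrix},\tag{B.2}$$

where $\omega=v-\kappa f$ is non-zero because $\det m\propto g\omega^2$.

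In this subsection unprimed parameters refer to $X=m$, primed ones to $X=W$, and $x_a=m_3/m_a$. Put $a=|\alpha'|$. From (4.1), (4.5) and (4.6),

$$\gamma'=2t\sigma\beta'-t^2B',\qquad a\le|\gamma'|+0.942|\beta'|,\qquad3.36<x_2^2\le|\beta'|^2+|\gamma'|^2,\qquad x_2\le5.97 .\tag{B.3}$$

We first show that

$$|\beta'|>a/3,\qquad\text{equivalently}\qquad|\beta|>|\gamma|/3 .\tag{B.4}$$

The two forms agree because the two $2\times2$ blocks are inverse to each other, up to conjugation.

Suppose $|\beta'|\le a/3$. Then (B.3) gives $|\gamma'|\le0.155a+1.359$. Hence $a\le2.56$ and $x_2^2\le3.82$. Since $x_1^{-2}\ge x_2^{-2}-r$, this improves to $a\le x_1\le2.09$. But then $|\beta'|^2+|\gamma'|^2\le3.32$, contradicting (B.3).

*T2.* Since $W_{ee}\neq0$, we must have $W_{\tau\tau}=0$. Then $\gamma'=-B'$ and $|\beta'|=|B'\cot2\theta_{23}|/\sigma\le1.145|B'|$. So $a\le2.08|B'|$, and $|B'|\le0.98+0.024a$ gives $|B'|\le1.032$. Thus $|\beta'|^2+|\gamma'|^2<2.5$, contradicting (B.3).

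*T5.* The choice $i=e$ means $m_{\mu\tau}=0$, which is excluded. The choice $i=\tau$ means $m_{e\mu}=0$, and survives.

*T3, and T6 with $i=e$.* For T3, the condition $W_{e\tau}=0$ and (4.7) give $\beta=C/t$. For T6, eq. (B.2) gives $g(\kappa gd-vf)=f(vg-\kappa gf)$. By (4.6) and (4.7) this is

$$\beta\left[2B-(1-t^2)\gamma+(3t-1/t)\sigma\beta\right]=C\left[(1/t-t)B+2t\gamma+(3-t^2)\sigma\beta\right].$$

We have $|\alpha|,|\beta|,|\gamma|\le0.545$ and $0.962\le|B|\le1$. In modulus, the left bracket therefore exceeds 1.48 and the right one is below 1.81. In both cases
$$|\beta|\le1.23|C|\le1.23\,(0.24|\gamma|+0.085|\beta|).$$
This gives $|\beta|\le0.33|\gamma|$, contradicting (B.4).

*T6 with $i=\tau$.* By (4.7) and (B.3), the condition is $\beta'(1+\sigma A')=tA'B'$. The factor $1+\sigma A'$ cannot vanish, since then $A'B'\ne0$. With $q=t|B'/(1+\sigma A')|$, substitution gives

$$|\beta'|=q|A'|,\qquad|\gamma'|=qt|B'|,\qquad x_1x_2=|\alpha'\gamma'-\beta'^2|=q^2|\sigma^2+c_{13}^2\alpha'| .\tag{B.5}$$

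For $a\le11$ it follows that

$$|\beta'|\le0.1825\,(1+a)\,\frac{1+s}{1-s},\qquad s=0.024\max(a-1,0).$$

If $a<1.3$, then $x_2^2\le a^2+|\beta'|^2<1.9$, contradicting (B.3). For $1.3\le a\le11$, the resulting bound on $|\beta'|/a$ is log-convex in $a$. It equals 0.328 and 0.325 at the endpoints, contradicting (B.4).

For $a>11$, eqs. (B.3) and (B.5) give $a\le q(1.301+0.175a)$, so $q>3.4$. On the other hand $a\ge c_{12}^2x_1-s_{12}^2x_2$, so the last equation in (B.5) gives

$$q^2\le\frac{5.97\,(a+1.93)}{0.678\,(0.976a-0.024)}<10.7 .$$

These two bounds are incompatible.

### B.3 Texture T7$[W,\mu]$ for $\Sigma\le98$ meV

Now $\rho<0.425$, and we set $m_3=1$. By (B.2) the T7 condition is $v^2=\kappa^2f^2$. As $\omega\ne0$, we get $v=-\kappa f$ and $\kappa\ne0$.

The vector $(\sigma,c_{13}s_{23},c_{13}c_{23})$ is an eigenvector of $m$ with eigenvalue one. Comparing the $e$ and $\tau$ components of this relation gives

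$$h\equiv1-2tf=\frac{\sigma}{\kappa\,c_{13}c_{23}} .$$

For $H=mm^\dagger$, eq. (B.2) gives $H_{ee}=|\kappa|^2H_{\tau\tau}$ and $H_{e\tau}=\kappa(H_{\tau\tau}-2|f|^2)$. The spectral decomposition of $H$ gives

$$H_{e\tau}=(1-m_1^2)\,\sigma c_{13}c_{23}(1+z),\qquad|z|\le r\left(s_{12}c_{12}\,t/\sigma+s_{12}^2\right)<0.13 .\tag{B.6}$$

With $G=H_{\tau\tau}/(c_{13}c_{23})^2$, these relations combine to

$$G-\frac{|1-h|^2}{2c_{13}^2s_{23}^2}=(1-m_1^2)(1+z)\,h .\tag{B.7}$$

Put $y=|h|$. The left side is real, so $|\mathrm{Re}\,h|\ge0.99y$. We also have $y^2=\sigma^2G/H_{ee}$ and $H_{kk}\le|U_{k3}|^2+(1-|U_{k3}|^2)\rho^2$. Hence

$$1\le G\le1+1.446\rho^2,\qquad G\le(1+47.6\rho^2)\,y^2 .\tag{B.8}$$

This gives $y>0.32$, while (4.10) gives $y<0.70$.

If $\mathrm{Re}\,h>0$, eq. (B.7) implies $G\le1.13y+(1-1.98y+y^2)/0.817$. The right side is convex, and is below 0.94 at both $y=0.32$ and $y=0.70$. This contradicts $G\ge1$.

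If $\mathrm{Re}\,h<0$, we use $1-m_1^2=(1-\rho^2)/(1-r)$ in (B.7) and find

$$1+(0.65+1.33\rho^2)\,y+y^2\le1.139\,G .$$

For $y\ge0.36$, the first upper bound in (B.8) then requires $\rho^2>0.19$. For $y\le0.36$, dividing by $y^2$ and using the second requires $\rho^2>0.185$. Both contradict $\rho^2<0.181$.

### B.4 Lower bound on the lightest mass

Suppose $m_1\le3$ meV. Then $\Sigma<98$ meV, so up to the mirror map the texture is one of (4.11). We have already seen that T8 requires $m_1>9$ meV.

For $m_{ee}=m_{e\mu}=0$, eq. (4.5) gives
$$m_1^2+s_{12}^2\Delta_{21}=m_3^2(\alpha^2+t^2A^2)>39\ \text{meV}^2 .$$
Hence $m_1>3.7$ meV.

For $W_{\mu\mu}=m_{e\mu}=0$, setting $v=0$ in (B.2) gives the exact relation

$$|H_{e\mu}|^2+|H_{e\tau}|^2=H_{ee}\left(H_{\tau\tau}-H_{ee}\,|H_{e\mu}/H_{e\tau}|^2\right).\tag{B.9}$$

Work in units $\Delta_{31}=1$. The left side is the variance of $m_a^2$ with weights $|U_{ea}|^2$. It is therefore at least $\sigma^2c_{13}^2(1-s_{12}^2r)^2\ge0.956\sigma^2$.

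On the right, (B.6) and its mirror give $|H_{e\mu}/H_{e\tau}|^2\ge0.42$. The assumption $m_1\le3$ meV gives $H_{\tau\tau}\le0.587$ and $H_{ee}\le\sigma^2+0.0136$. The function $H_{ee}(0.587-0.42H_{ee})$ is increasing in this range, so
$$0.956\sigma^2\le0.573\,(\sigma^2+0.0136).$$
This requires $\sigma^2<0.0204$, outside (4.1).

Therefore $m_1>3$ meV, and $\Sigma>(3+\sqrt{81}+\sqrt{2474})\ \text{meV}>61.7$ meV. For IO the bound on $\Sigma$ holds automatically.
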